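\documentclass[amsmath,amssymb,pra,aps,onecolumn,10pt]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Provable advantage of a melting time crystal over the Haar-random reservoir\\ in quantum extreme reservoir computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ten-qubit simulations of quantum extreme reservoir computation (QERC) suggested that a disordered discrete time crystal is a nearly optimal reservoir, and that the tail of its weight distribution improves generalization. We solve a version of this reservoir with random long-range couplings in the limit of many qubits $L$, with the same disorder in every period. A single parameter determines the weight distribution, which has a log-normal tail, and the kernel seen by the readout. After $O(\log L)$ periods, the time crystal matches the Haar-random reservoir on every task with nondegenerate product-state inputs, up to a constant factor in the number of shots. On an explicit family of tasks it needs polynomially many shots where the Haar-random reservoir needs exponentially many. On that family we determine its sample complexity as a function of the tail, while ridge regression on the Haar-random reservoir fails for every polynomial sample size. Finally, we bound the measurement overhead of a prediction independently of $L$ and show that no reservoir improves the order of this bound.
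\end{abstract}

\maketitle

\section{Introduction}

Present quantum processors produce complex dynamics more easily than they execute long programmed circuits. Quantum reservoir computation takes advantage of this by leaving the dynamics untrained \cite{Fujii}. In quantum extreme reservoir computation (QERC), an image is encoded in a product state, a fixed unitary is applied, and a one-layer network reads the output distribution \cite{Sakurai22}. The main design question is which unitary to use.

Hayashi, Sakurai, Nishio, Munro and Nemoto \cite{Hayashi} approached this question by viewing the logarithm of the unitary as a weighted network. In ten-qubit simulations, networks whose weight distribution has a tail generalized better than a Haar-random unitary. A disordered discrete time crystal (DDTC) had the smallest generalization gap and nearly the best test accuracy. They left open how far the measurement overhead of such a simple reservoir can be reduced. Later simulations found good performance for other simple Hamiltonians \cite{Sakurai24,DeLorenzis,Lau}, and subexponential shot counts for a related architecture \cite{Sakurai26}.

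Analytical work has mostly treated idealized reservoirs. Xiong et al.\ proved exponential concentration for highly random ones \cite{Xiong}, and Meyer et al.\ bounded the risk in terms of the feature covariance \cite{Meyer}. For temporal tasks, Wang derived a self-averaging kernel for a Haar-random reservoir and proposed interacting Hamiltonians as a next step \cite{Wang}. Cao, Xia and Li identified obstructions for free fermions and, under a decorrelation hypothesis, for Gaussian random Hamiltonians \cite{Cao}. In kernel methods, the fidelity kernel is known to generalize poorly in large dimension \cite{Kubler}, and Tomasi, Anthoine and Kadri proposed adding a local kernel to it by design \cite{Tomasi}. We know of no proof of the observations of Ref.~\cite{Hayashi} for a two-body Hamiltonian.

Here we prove stronger forms of these observations for a DDTC whose couplings, as well as its fields, are random. Section~\ref{model} defines the model and gives its output statistics. Section~\ref{weights} derives its weight distribution. Section~\ref{perf} shows how the parameter of the tail controls generalization and the number of shots. Section~\ref{disc} discusses the scope of the results. The proofs are in the appendices.

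\section{The reservoir model and its output statistics}\label{model}

Let $N=2^L$, and label the computational basis by strings in $\{\pm1\}^L$. The QERC has three stages.
\begin{description}
\item[\emph{Encoder}] An input $x$ is mapped to a product state $|\psi_x\rangle$ of $L$ qubits.
\item[\emph{Reservoir}] A fixed unitary $U$ produces the probabilities $p_z(x)=|\langle z|U|\psi_x\rangle|^2$.
\item[\emph{Readout}] Each output neuron computes $f_w(x)=\sum_z w_zp_z(x)$ with real weights $w_z$.
\end{description}
The DDTC alternates between two Hamiltonians, each applied for half of the period $T$:
\begin{equation}
H_1=\frac{\hbar\pi}{T}(1-\epsilon)\sum_l\sigma^x_l,\qquad
H_2=\hbar\sum_{l\ne m}J_{lm}\sigma^z_l\sigma^z_m+\hbar\sum_lD_l\sigma^z_l,\qquad
J_{lm}=\frac{J_0+J_1\xi_{lm}}{|l-m|^\alpha}.
\end{equation}
Here $\alpha\ge0$, the $D_lT$ are uniform on $[0,2\pi)$, and the $\xi_{lm}=\xi_{ml}$ are standard normal. These variables are independent and are drawn once. The model of Ref.~\cite{Hayashi} has $J_1=0$, whereas we need $J_1>0$. The value of $J_0$ is arbitrary.

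After $n$ periods the reservoir is $U=(\mathcal DR)^n$, where
\begin{equation}
R=r^{\otimes L},\quad r=\sin\frac{\pi\epsilon}2-i\cos\frac{\pi\epsilon}2\,\sigma^x,\qquad
\mathcal D|s\rangle=e^{-i\Theta(s)}|s\rangle,\quad
\Theta(s)=\sum_{l<m}J_{lm}Ts_ls_m+\frac12\sum_lD_lTs_l .
\end{equation}
The entries of $r$ satisfy $|r(s,s')|^2=(1+\beta ss')/2$ with $\beta=-\cos\pi\epsilon$.

\subsection{Parameter regime}

Define
\begin{equation}
\mu=\beta^{n-1},\qquad \tau=L\mu^2,\qquad \sigma=\min\{1,J_1T/L^\alpha\},\qquad \ell=\sigma^2L .
\end{equation}
The parameter $\tau$ decreases as the crystal melts. We fix $\epsilon\in(0,1)$ and $\eta,\tau_0>0$, and let $L\to\infty$ with
\begin{equation}\label{regime}
2\le n\le(\ln L)^2,\qquad \tau\le\tau_0,\qquad \ell\ge L^\eta .
\end{equation}
The second condition is reached after $O(\log L)$ periods. The third holds at any fixed $J_1T>0$ if $\alpha<1/2$ and $\eta<1-2\alpha$. For larger $\alpha$ it requires $J_1T\ge L^{\alpha-1/2+\eta/2}$.

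We absorb the first pulse into the input, writing $|\phi_x\rangle=R|\psi_x\rangle$, $\rho_x=|\phi_x\rangle\langle\phi_x|$ and $u_l(x)=\tr\rho_x\sigma_l^z$. Fix $\kappa\in(0,1/3]$. A site is \emph{good} for a product state if $|u_l|\le1-\kappa$, and the state is \emph{admissible} if it has at least $\kappa L$ good sites. For small $\kappa$ this excludes only states in which nearly all qubits are close to a pole of the Bloch sphere. An input distribution $\nu$ is admissible if its states are admissible except with probability exponentially small in $L$.

The letter $c$ denotes positive constants independent of $L$. A quantity is \emph{negligible} if it decays faster than every power of $L$. We write $\E$ for the disorder average and $\E_z$ for the average over uniform strings.

\subsection{Gaussian statistics of the amplitudes}

Put
\begin{equation}
A_t(z,\phi)=\sqrt N\,\langle z|(R\mathcal D)^t|\phi\rangle,\qquad
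\Lambda^{(t)}_z=\bigotimes_l(1+\beta^tz_l\sigma^z_l),\qquad \Lambda_z=\Lambda_z^{(n-1)} .
\end{equation}
The last factor $\mathcal D$ in $U$ does not affect the measurement, so $Np_z(x)=|A_{n-1}(z,\phi_x)|^2$.

\begin{theorem}[Wick rule]\label{wick}
Assume (\ref{regime}). Let $z^1,\dots,z^4$ be independent uniform strings, and fix $j\in\mathbb Z^4$. Consider a fixed number of amplitudes $A_a=A_{t_a}(z^{i_a},\phi_a)$ with $n-1\le t_a=O(n)$. The product states $\phi_a$ are admissible, and may depend on those strings that do not occur as an end string $z^{i_b}$. Let $C_{ab}=\langle\phi_b|\Lambda^{(t_a)}_{z^{i_a}}|\phi_a\rangle$ if $(t_a,i_a)=(t_b,i_b)$, and $C_{ab}=0$ otherwise. Then
\begin{equation}\label{wickeq}
\E\Big[e^{-i\sum_ij_i\Theta(z^i)}\prod_{a\in I}A_a\prod_{b\in I'}\overline{A_b}\Big]
=\delta_{j,0}\sum_{\text{bijections }\varpi:I\to I'}\ \prod_{a\in I}C_{a\varpi(a)}+\mathrm{Rem},
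\end{equation}
where $(\E_z|\mathrm{Rem}|^2)^{1/2}=O(e^{-c\ell})$, uniformly in the states. For arbitrary product states this root mean square is at most $e^{o(L)}$.
\end{theorem}

Thus the amplitudes behave as circular Gaussian variables with covariance $\Lambda_z$. The operators $\Lambda_z/N$ describe a weak measurement of all $\sigma^z_l$, and the statistics are those of this measurement followed by a Haar-random one. Similar statistics occur in Scrooge ensembles \cite{Mark}.

The difficulty is that only $O(L^2)$ random parameters are available, and every period reuses them. Kos, Ljubotina and Prosen paired paths in long-range kicked Ising chains by assuming $2^L$ independent phases \cite{Kos}. Rigorous moment formulas are known for a single random diagonal layer \cite{Nakata,Bremner}. The proof in Appendix~\ref{appA} treats the repeated layer without a random-phase assumption. It uses isotropic subspaces, which also organize the moments of the Clifford group \cite{Gross}.

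\section{Weight distribution of the melting time crystal}\label{weights}

Following Ref.~\cite{Hayashi}, let $G=i\log U$ with the principal logarithm. The $x$- and $y$-components of the weighted network are the real numbers defined by $G_{zs}=a_{zs}-ib_{zs}$, for $z<s$ in any fixed ordering of the strings.

\begin{theorem}\label{law}
Assume (\ref{regime}), and let $\beta^2\tau\to\tau'$ along a sequence of sizes. For a single disorder realization, the empirical distributions of $\sqrt Na_{zs}$ and of $\sqrt Nb_{zs}$ converge weakly, in probability, to the law of
\begin{equation}\label{laweq}
g\cos\chi\,\Big(2e^{\sqrt{\tau'}g'-\tau'/2}+\frac{\pi^2}3-2\Big)^{1/2},
\end{equation}
where $g,g'$ are standard normal, $\chi$ is a uniform angle, and the three are independent.
\end{theorem}

The proof is in Appendix~\ref{appB}. The law (\ref{laweq}) has variance $\pi^2/6$ for every $\tau'$, which is also the Haar value. For $L=10$ this corresponds to a width $\pi/\sqrt{6N}\approx0.0401$. Ref.~\cite{Hayashi} reported $0.0410$ and $0.0393$ for its DDTC, although those simulations lie outside (\ref{regime}).

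The tail, in contrast, depends on $\tau'$. The kurtosis of (\ref{laweq}) is
\begin{equation}
\frac92\Big[1+\frac{36}{\pi^4}\big(e^{\tau'}-1\big)\Big].
\end{equation}
At $\tau'=0$ the tail is sub-Gaussian. For $\tau'>0$ it is log-normal: the logarithm of the probability of exceeding $y$ is asymptotic to $-2(\ln y)^2/\tau'$. At fixed $\epsilon\ne1/2$ the kurtosis therefore determines $\tau$, which we call the \emph{tail parameter}.

\section{From the weight distribution to the QERC performance}\label{perf}

\subsection{The kernel of the reservoir}

A readout trained by ridge regression, or by gradient descent from zero weights, sees the reservoir only through $K_U(x,x')=N\sum_zp_z(x)p_z(x')$. Define
\begin{equation}
\mathcal N(X)=\E_z\Lambda_zX\Lambda_z,\qquad\text{so that}\qquad \mathcal N(X)_{ss'}=X_{ss'}\prod_l(1+\mu^2s_ls'_l).
\end{equation}
Since $K_U=\E_z|A_{n-1}(z,\phi_x)|^2|A_{n-1}(z,\phi_{x'})|^2$, the two pairings in Theorem~\ref{wick} give $\E K_U=K+O(e^{-c\ell})$, where
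\begin{equation}\label{kernel}
K=K_1+K_2,\qquad K_1(x,x')=\prod_l\Big(1+\frac\tau Lu_l(x)u_l(x')\Big),\qquad K_2(x,x')=\tr[\rho_x\mathcal N(\rho_{x'})].
\end{equation}
The same theorem with two independent strings gives $\E K_U^2=K^2+O(e^{-c\ell})$. Hence, for admissible inputs,
\begin{equation}\label{conc}
\E|K_U(x,x')-K(x,x')|^2=O(e^{-c\ell}).
\end{equation}
By the last sentence of Theorem~\ref{wick}, this also holds on average over an admissible distribution. For a Haar-random $U$ it is known that $\E|K_U-K_{\rm H}|^2=O(1/N)$, with $K_{\rm H}=1+\tr\rho_x\rho_{x'}$ \cite{Anshu}. This is (\ref{kernel}) at $\tau=0$.

The kernel $K_1-1$ is positive semidefinite, and the eigenvalues of $\mathcal N$ are at least $(1-\mu^2)^L$. Therefore $K-(1-\mu^2)^LK_{\rm H}$ is positive semidefinite, and the reproducing-kernel norms satisfy
\begin{equation}\label{norms}
\|g\|_K^2\le(e^\tau+o(1))\,\|g\|^2_{K_{\rm H}}\qquad\text{for all }g.
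\end{equation}
The tail thus costs at most a constant factor in norm, and it adds the smooth kernel $K_1$. The dynamics generates by itself the kind of local-plus-global kernel proposed in Ref.~\cite{Tomasi}.

\subsection{The tail and generalization}

A task is an input distribution $\nu$ together with a real target $f$. Unlabelled norms and inner products of functions are those of $L^2(\nu)$. Given $M$ independent inputs $x_i$, we train the readout on exact probabilities by minimizing
\begin{equation}\label{ridge}
\sum_{i=1}^M\big(f(x_i)-f_w(x_i)\big)^2+\frac\gamma N\sum_zw_z^2 .
\end{equation}
Let $\mathcal E$ be the test error $\|f-f_w\|^2$, averaged over the training set and the reservoir.

In a \emph{degree-$d$ task}, with $d\ge1$ fixed, the qubits are independent and uniform on their Bloch spheres, and
\begin{equation}
f=\sum_{|B|=d}f_B\prod_{l\in B}u_l,\qquad \|f\|^2=3^{-d}\sum_Bf_B^2=1,
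\end{equation}
where $B$ runs over sets of sites. This distribution is admissible, because each $u_l$ is uniform on $[-1,1]$.

\begin{theorem}\label{gen}
Assume (\ref{regime}), and let $M$ and $1/\gamma$ be at most polynomial in $L$.

(a) For every admissible $\nu$ and every $|f|\le1$, the DDTC with $\gamma=2e^\tau$ satisfies
\begin{equation}
\mathcal E\le4\inf_g\Big\{\|f-g\|^2+\frac{2e^\tau}M\|g\|_K^2\Big\}+o(1).
\end{equation}

(b) For a degree-$d$ task and $\tau\ge1/L$, put
\begin{equation}
M_*=e^{\tau/3}\,(3L/\tau)^d .
\end{equation}
The DDTC satisfies $\mathcal E\le9M_*/M$ for $\gamma=2e^{\tau/3}$ and large $L$. For every allowed $\gamma$ and $M\le M_*$, it satisfies $\mathcal E\ge(1-M/M_*)^2-o(1)$.

(c) For a degree-$d$ task, the Haar-random reservoir has $\mathcal E\ge1-o(1)$ for every allowed $M$ and $\gamma$. Its training error nevertheless tends to zero if $\gamma\to0$.
\end{theorem}

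The proof is in Appendix~\ref{appC}. By (\ref{norms}), part (a) gives the DDTC the corresponding guarantee of the Haar kernel, with a constant factor more data. Part (b) identifies $M_*$ as the sample complexity up to an absolute constant.

This makes the observation of Ref.~\cite{Hayashi} quantitative. The Haar-random reservoir fits the training set and learns nothing. A tail reduces the sample complexity in proportion to $\tau^{-d}$ for small $\tau$. The theorem also shows that the tail can be too heavy, since $M_*$ is smallest at $\tau=3d$. For $\epsilon\ne1/2$ this corresponds to stopping the drive at
\begin{equation}
n\approx1+\frac{\ln(L/3d)}{2\ln(1/|\cos\pi\epsilon|)} .
\end{equation}

\subsection{Performance with finitely many shots}

In an experiment, $p_z(x)$ is replaced by the frequencies in $S$ shots. The prediction is then the mean of $w_z$ over the observed strings. As in Ref.~\cite{Hu}, we measure performance by the least mean squared error of any readout,
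\begin{equation}
\mathcal R_S(U)=\min_w\Big\{\|f-f_w\|^2+\frac1S\int\Var_{p(x)}(w)\,d\nu(x)\Big\}.
\end{equation}
Let $\mathcal R_S^{\rm DDTC}$ and $\mathcal R_S^{\rm Haar}$ be its averages over the two ensembles. We compare both with a quantity that depends only on the task,
\begin{equation}
\Phi(S)=\min_{b\in\mathbb R,\ O=O^\dagger}\Big\{\|f-b-\tr O\rho_x\|^2+\frac{\tr O^2}S\Big\}.
\end{equation}

\begin{theorem}\label{shots}
Assume (\ref{regime}) and $\|f\|\le1$.

(a) For every admissible $\nu$, $\mathcal R_S^{\rm DDTC}\le\Phi\big(S/(4e^{5\tau})\big)+O(S^2e^{-c\ell})$.

(b) If the mean state $\bar\rho=\int\rho_x\,d\nu$ has all eigenvalues at most $1/q$ for some $q>1$, then $\mathcal R_S^{\rm Haar}\ge\Phi(C_qS)$, where $C_q$ depends only on $q$.

(c) For every measurement on the input state and every $1\le k\le L/2$, there is an admissible task with $f=\pm1$ such that, for all $S$, $\mathcal R_S\ge2^k/(2^k+S)\ge\Phi(S)$.

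(d) For a degree-$d$ task and $\tau\ge1/L$,
\begin{equation}
\mathcal R_S^{\rm DDTC}\le\frac{(3L/\tau)^d}S+o(1),\qquad
\mathcal R_S^{\rm Haar}\ge\Big(1+\frac{C_2S}{3^d2^L}\Big)^{-1}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{appD}. For every task satisfying the hypotheses of (a) and (b), and every polynomial $S$, we obtain
\begin{equation}\label{dominate}
\mathcal R^{\rm DDTC}_{S'}\le\mathcal R_S^{\rm Haar}+o(1),\qquad S'=\lceil4e^{5\tau}C_qS\rceil .
\end{equation}
This compares the actual optimal errors of the two reservoirs. By (d), the converse fails by an exponential factor. The degree-$d$ tasks could also be solved by measuring the input qubits directly. What distinguishes the DDTC is that one fixed unitary solves them and also satisfies (\ref{dominate}).

Parts (a) and (c) answer the question of Ref.~\cite{Hayashi} on measurement overhead, as far as prediction with this reservoir is concerned. A target $b+\tr O\rho_x$ is predicted with mean squared error $\delta+o(1)$ from $4e^{5\tau}\tr O^2/\delta$ shots, with no dependence on $L$. No reservoir achieves a better order for all tasks. This is the scaling of global classical shadows \cite{Huang}, obtained here with one two-body Hamiltonian drive and one measurement setting. It is consistent with exponential concentration \cite{Xiong}, because the readout is adapted to the reservoir and no individual $p_z$ has to be estimated.

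\section{Discussion and Conclusion}\label{disc}

We have determined the weight distribution and the kernel of a melting time crystal, and found that one parameter controls both. With a moderate tail, this reservoir is within a constant factor in shots of the Haar-random reservoir on every nondegenerate task, and is exponentially better on some. Its generalization is best before the melting is complete.

The results have the following limits. They require random couplings and are asymptotic, so they do not certify the MNIST accuracies at $L=10$, $J_1=0$ and $\alpha=1.51$. The relation between tail and generalization is proved within this family of reservoirs, and we do not claim it for arbitrary unitaries. We use the square loss. Theorem~\ref{gen} trains on exact probabilities, and Theorem~\ref{shots} counts shots per prediction, so the number of shots needed for training is not settled. Finally, the kernel (\ref{kernel}) can be evaluated classically in $O(L)$ operations. The advantage is one between quantum reservoirs, and no advantage over classical computation is implied.

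\appendix

\section{Proof of the Wick rule}\label{appA}

In this appendix $\delta$ denotes positive constants that depend only on $\epsilon$ and $\kappa$.

\emph{Step 1: sum over paths.} Insert a complete set of strings at each factor $\mathcal D$. In $A_a=A_t(z,\phi)$, site $l$ follows a path $(y_1,\dots,y_t)\in\{\pm1\}^t$ with amplitude
\begin{equation}
X_{a,l}(y)=r(z_l,y_t)\,r(y_t,y_{t-1})\cdots r(y_2,y_1)\,\phi_l(y_1),\qquad \|X_{a,l}\|^2=\frac{1+\beta^tz_lu_l}2 .
\end{equation}
Normalizing these vectors extracts the factor $C_{aa}^{1/2}$ from $A_a$. All moments of this factor are bounded, since $\E_zC_{aa}^p\le\cosh^L(p\beta^t)\le e^{p^2\tau/2}$. By H\"older's inequality it suffices to bound the fourth moment of the remainder for normalized $X_{a,l}$, which we use from now on.

All entries of $r$ are nonzero, which gives the following property.

(F) At a site that is good for $\phi_a$, flipping one $y_i$ changes $|X_{a,l}|$ by a factor between $\delta$ and $1/\delta$. Consequently, under $|X_{a,l}|^2$, each value of $y_i$ has conditional probability at least $\delta$ given the other coordinates.

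Collect all path variables at site $l$ into a vector $v_l\in\{\pm1\}^Q$. Those from the $A_a$ are \emph{ket} coordinates and those from the $\overline{A_b}$ are \emph{bra} coordinates. We call them \emph{free}. To include the phase factor in (\ref{wickeq}), append $|j_i|$ \emph{frozen} coordinates equal to $z^i_l$, on the ket side if $j_i>0$ and on the bra side otherwise. In total $Q=O(\ln^2L)$. Let $v_0$ be the all-ones vector, let $e_i$ be the coordinate vectors, and put
\begin{equation}
B(v,v')=\sum_{i\ \rm ket}v(i)v'(i)-\sum_{i\ \rm bra}v(i)v'(i).
\end{equation}
Let $X_l$ and $X'_l$ be the tensor products of the ket and the bra path vectors. The normalized moment is
\begin{equation}\label{pathsum}
\sum_{v_1,\dots,v_L}\Omega(v)\prod_lX_l(v_l)\overline{X'_l(v_l)},\qquad
\Omega(v)=\prod_l\E e^{-iD_lTB(v_0,v_l)/2}\prod_{l<m}\E e^{-iJ_{lm}TB(v_l,v_m)} .
\end{equation}
Call a pair $1\le l<m\le L$ \emph{bad} if $B(v_l,v_m)\ne0$. The factor of a bad pair has modulus at most $e^{-\sigma^2/2}$. The factor of any other pair is $1$.

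\emph{Step 2: many bad pairs.} Go through the pairs in a fixed order, and select each bad pair that is disjoint from those already selected. This gives a matching with some number $k$ of pairs. The vectors at unmatched sites are pairwise $B$-orthogonal.

Form a graph on the $k$ selected pairs, joining two of them when a bad pair connects them. An independent set of size $p$ gives a block-diagonal principal submatrix of $[B(v_l,v_m)]$ with $p$ nonzero blocks. The full matrix has rank at most $Q$, so $p\le Q$. By Tur\'an's theorem the graph has at least $k(k/Q-1)/2$ edges. Counting also the selected pairs, there are at least $k^2/(2Q)$ bad pairs.

For $k>k_0:=2QL/\sqrt\ell$ we therefore have $|\Omega|\le e^{-QL}$. The amplitudes in (\ref{pathsum}) have absolute sum at most $2^{QL/2}$, so these terms contribute at most $e^{-L/2}$. By (\ref{regime}), $k_0(Q+\ln L)=o(L)$.

If the numbers of ket and bra coordinates differ, then $B(v_l,v_l)\ne0$. The unmatched vectors are then linearly independent, so $k\ge(L-Q)/2>k_0$ always. The main term of (\ref{wickeq}) vanishes in this case, and the theorem holds. From now on the two numbers are equal. Then $B(v_l,v_l)=0$ and $B(v_0,v_l)$ is even, so the field average is the indicator of $B(v_0,v_l)=0$.

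\emph{Step 3: factorization over sites.} A subspace is isotropic if $B$ vanishes on it. Let $\mathcal L$ be the finite family of isotropic subspaces of $\mathbb R^Q$ spanned by $v_0$ and other sign vectors. Define $m_W$ recursively by $\sum_{W'\in\mathcal L,\,W'\supseteq W}m_{W'}=1$. For any set of sites,
\begin{equation}\label{mobius}
\mathbf 1[v_0\text{ and the }v_l\text{ are pairwise orthogonal}]=\sum_{W\in\mathcal L}m_W\prod_l\mathbf 1[v_l\in W].
\end{equation}
Maximal subspaces have $m_W=1$. In general $m_W$ is a signed count of the increasing chains that start at $W$. A chain is specified by a list of $Q/2$ sign vectors and a set of dimensions. Hence $\sum_W|m_W|\le2^{Q^2}$.

Fix a matching with $k\le k_0$ pairs and the vectors at its sites. There are at most $(L^24^Q)^k$ choices. The procedure of Step 2 returns this matching exactly when its pairs are bad and no other pair that is disjoint from the earlier selected pairs is bad. Apart from the mutual orthogonality of unmatched vectors, each of these conditions involves at most one unmatched site. By (\ref{mobius}), the contribution is a factor of modulus at most one times
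\begin{equation}
\sum_Wm_W\prod_{l\ \rm unmatched}\omega_l(W),\qquad
\omega_l(W)=\sum_{v\in W}X_l(v)\overline{X'_l(v)}\,g_l(v).
\end{equation}
The last sum runs over sign vectors with the prescribed frozen entries. Here $|g_l(v)|\le e^{-\sigma^2Z(v)/2}$, where $Z(v)$ counts the matched sites whose vectors are not orthogonal to $v$. If $k=0$, then $g_l=1$.

A vector in an isotropic subspace has ket and bra parts of equal length. So the sign vectors in $W$ define a partial bijection between ket and bra configurations, and the Cauchy--Schwarz inequality gives $|\omega_l|\le1$. The total is thus at most $e^{o(L)}$, which proves the last sentence of the theorem.

\emph{Step 4: subspaces that do not pair the coordinates.} Call a free coordinate $i$ \emph{blocked} if $W$ contains no vector $e_i+e_{i'}$ with $i'$ free and on the opposite side. Suppose that two sign vectors in $W$ have the same frozen entries and differ, on the side of $i$, only at $i$. By isotropy they differ at exactly one coordinate $i'$ on the other side. By orthogonality to $v_0$, their difference is $\pm2(e_i+e_{i'})$.

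Hence, if $i$ is blocked, at most one of any two configurations that differ only at $i$ takes part in the partial bijection. By (F) and Cauchy--Schwarz, $|\omega_l|^2\le1-\delta$ at each site that is good for the path containing $i$. At least $\kappa L/2$ such sites are unmatched. All subspaces with a blocked coordinate therefore contribute $e^{o(L)-cL}$ together.

If no coordinate is blocked, $W$ contains the vectors $e_i+e_{\pi(i)}$ for a bijection $\pi$ from the free ket to the free bra coordinates. Every $v\in W$ is orthogonal to these vectors, so $v(i)=v(\pi(i))$. The condition $B(v_0,v_l)=0$ then reads $\sum_ij_iz^i_l=0$.

For $j\ne0$ this condition fails independently at each site with probability at least $1/2$. Except with probability $e^{-cL}$ it fails at more than $2k_0$ sites, and then all remaining terms vanish. On the exceptional event we use the bound $e^{o(L)}$. This settles $j\ne0$. From now on there are no frozen coordinates, $W$ is the graph of $\pi$, and $W=W^\perp$.

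\emph{Step 5: a nonempty matching.} Let $k\ge1$. Each selected pair contains a vector $v_*\notin W$, and $B(v_*,e_i+e_{\pi(i)})\ne0$ for some ket coordinate $i$. The number of paths is fixed, so for $k'\ge ck$ of these vectors the coordinate $i$ lies on one and the same path.

Take a good site for that path, and draw $v\in W$ from $|X_l|^2$. By (F), each of the $k'$ vectors is non-orthogonal to $v$ with probability at least $\delta$. Cauchy--Schwarz and the convexity of the exponential on $[0,k']$ give
\begin{equation}
|\omega_l|^2\le\sum_{v\in W}|X_l(v)|^2e^{-\sigma^2Z(v)}\le1-\delta\big(1-e^{-\sigma^2k'}\big).
\end{equation}
These terms contribute at most
\begin{equation}
\sum_{1\le k\le k_0}2^{Q^2}(L^24^Q)^ke^{-c\min\{L,k\ell\}}=O(e^{-c'\ell}),
\end{equation}
because $Q^2+\ln L=o(\ell)$ and $k_0(Q+\ln L)=o(L)$.

\emph{Step 6: the empty matching.} Now $\omega_l$ is the overlap of $X_l$ with the permuted $X'_l$. Suppose that two coordinates are consecutive on a path, but their partners under $\pi$ are not. Fix all other coordinates. As a $2\times2$ matrix in the two remaining variables, the amplitude on the first side is $r$ multiplied on the left and right by diagonal matrices. At a good site its condition number is bounded. The amplitude on the other side has rank at most one. Their normalized overlap is thus at most $1-\delta$. Cauchy--Schwarz over the other coordinates gives $|\omega_l|\le1-\delta$, so these $\pi$ contribute $O(e^{-cL})$.

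Each remaining $\pi$ maps every ket path onto a bra path of the same length, in direct or reversed order. There are boundedly many such $\pi$. Each term is a product of path overlaps of modulus at most one. Two kinds of overlap are small on average over the strings.

(i) \emph{The two paths have different end strings.} The normalized vectors $X_{a,l}$ for $z_l=+1$ and $z_l=-1$ have squared overlap $(1-\beta^2)h^2/(1-\beta^2h^2)\le u_l^2$, where $h=\beta^{t-1}u_l$. The squared overlap of $X_{a,l}$ with any fixed unit vector therefore has mean at most $(1+|u_l|)/2$ over $z_l$. This is at most $1-\kappa/2$ at a good site.

(ii) \emph{The end strings agree, $t\ge2$, and the order is reversed.} Fix $y_2,\dots,y_t$. As functions of $y_1$, the two amplitudes are proportional to $r(y_2,y_1)\phi_l(y_1)$ and $r(y_2,y_1)r(z_l,y_1)$. The rows of $r$ are orthonormal, so for at least one value of $z_l$ the angle between $\phi_l$ and $r(z_l,\cdot)$ is at least $\pi/4$. After multiplication by the invertible diagonal matrix $r(y_2,\cdot)$ the angle is still at least $\delta$. For that value of $z_l$, the overlap is at most $1-\delta$.

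In both cases the product over sites has exponentially small mean modulus. Being bounded by one, it also has an exponentially small fourth moment. What remains are the direct pairings of paths with equal lengths and equal end strings. Restoring the normalization, their overlaps are
\begin{equation}
\prod_l\sum_{y_1}\phi_{a,l}(y_1)\overline{\phi_{b,l}(y_1)}\,(1+\beta^tz_ly_1)=C_{ab}.
\end{equation}
This proves Theorem~\ref{wick}.

\section{Derivation of the weight distribution}\label{appB}

The Fourier series of the eigenphase gives the truncations
\begin{equation}
G_p=\sum_{k=1}^p\frac{(-1)^k}{ik}\big(U^k-U^{-k}\big).
\end{equation}
The path sum for $N^{-1}\E\tr U^k$ has $Q=kn$ ket coordinates and no bra coordinates. Its amplitudes have absolute sum at most $2^{QL/2}$, since the matrix $|r(s,s')|$ has norm at most $\sqrt2$. By Step 2 of Appendix~\ref{appA}, it tends to zero for each fixed $k\ge1$. So the mean spectral measure of $U$ tends to the uniform one. The squared truncation error is a continuous function on the circle, and therefore
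\begin{equation}\label{trunc}
\E\frac1{N^2}\sum_{z,s}N|(G-G_p)_{zs}|^2=\frac1N\E\tr(G-G_p)^2\longrightarrow2\sum_{k>p}k^{-2}.
\end{equation}
It thus suffices to treat $G_p$ and then let $p\to\infty$.

Take $z,s$ independent and uniform, and put $A_k=A_{kn-1}(z,R|s\rangle)$. The state $R|s\rangle$ has $u_l=\beta s_l$, so it is admissible for $\kappa\le1-|\beta|$. The matrix $(R\mathcal D)^{kn-1}R$ is symmetric. Hence
\begin{equation}
\sqrt N(G_p)_{zs}=-i\big(e^{-i\Theta(z)}\Gamma-e^{i\Theta(s)}\overline\Gamma\big),\qquad \Gamma=\sum_{k=1}^p\frac{(-1)^k}kA_k .
\end{equation}
Put $Y_k=\prod_l(1+\beta^{kn}z_ls_l)$. By the central limit theorem, $Y_1$ converges in law to $Y=e^{\sqrt{\tau'}g'-\tau'/2}$. For $k\ge2$, $Y_k$ has mean one and variance $(1+\beta^{2kn})^L-1\to0$.

Condition on $z$ and $s$. By Theorem~\ref{wick}, the joint moments of $e^{-i\Theta(z)}$, $e^{-i\Theta(s)}$ and the $A_k/\sqrt{Y_k}$ converge in probability to those of two uniform phases and $p$ standard complex Gaussians, all independent. This law is determined by its moments, so the conditional laws converge to it.

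In the limit, $\Gamma$ is a circular Gaussian with conditional variance $V=Y+\sum_{k=2}^pk^{-2}$. Write the limits of $e^{-i\Theta(z)}$ and $e^{i\Theta(s)}$ as $e^{i(\chi\pm\chi')}$, with independent uniform angles. The entry then becomes $2e^{i\chi}\,\mathrm{Im}(e^{i\chi'}\Gamma)$, which has the law of $e^{i\chi}\sqrt{2V}g$. Conditioning on $z<s$ changes nothing, because $Y_k$ is symmetric in the two strings.

Theorem~\ref{wick} with four strings shows in the same way that the entries at two independent pairs $(z,s)$ and $(z',s')$ are asymptotically independent. So the empirical mean of any bounded continuous function has vanishing variance. Taking real and imaginary parts, and letting $p\to\infty$ with (\ref{trunc}), proves Theorem~\ref{law}.

\section{Generalization bounds}\label{appC}

\emph{Replacing the kernel.} The minimizer of (\ref{ridge}) is $f_w(x)=\mathbf k_U(x)^{\mathsf T}(\mathbf K_U+\gamma)^{-1}\mathbf y$. Here $\mathbf y$ lists the labels, $\mathbf K_U$ is the Gram matrix, and $\mathbf k_U(x)$ lists the values $K_U(x_i,x)$. Let $\hat f$ be the same expression with $K$ in place of $K_U$. The resolvent identity gives
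\begin{equation}
|f_w(x)-\hat f(x)|\le\gamma^{-1}|\mathbf k_U-\mathbf k|\,|\mathbf y|+\gamma^{-2}|\mathbf k|\,\|\mathbf K_U-\mathbf K\|\,|\mathbf y| .
\end{equation}
We have $K\le2e^\tau$, and the labels are polynomially bounded. By (\ref{conc}) the mean square of this difference is negligible, so it suffices to study $\hat f$. The same holds for the Haar-random reservoir with $\tau=0$.

\emph{Upper bounds.} We use the leave-one-out argument of Ref.~\cite{Zhang}. Train on $M+1$ points, and let $\mathbf e=\gamma(\mathbf K+\gamma)^{-1}\mathbf y$ be the vector of residuals. Minimality gives, for every $g$,
\begin{equation}
|\mathbf e|^2\le\sum_i\big(f(x_i)-g(x_i)\big)^2+\gamma\|g\|_K^2 .
\end{equation}
If the $i$th point is left out of the training set, its residual becomes $e_i/[\gamma(\mathbf K+\gamma)^{-1}_{ii}]$. Since $(\mathbf K+\gamma)^{-1}_{ii}\ge1/(K_{ii}+\gamma)$, this has modulus at most $(1+K_{ii}/\gamma)|e_i|$. By exchangeability, its mean square is the test error with $M$ points. Taking $\gamma=2e^\tau\ge K_{ii}$ proves (a).

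For a degree-$d$ task, Hoeffding's inequality for $\sum_lu_l^2$ gives
\begin{equation}\label{diag}
K_1(x,x)=K_2(x,x)=\prod_l(1+\mu^2u_l^2)=(1+o(1))e^{\tau/3},
\end{equation}
except with negligible probability. Put $\lambda=(\tau/3L)^d$. Expanding $K_1$ in monomials gives $\|f\|_K^2\le\mu^{-2d}\sum_Bf_B^2=1/\lambda$. With $g=f$ and $\gamma=2e^{\tau/3}$, the test error is at most $(8+o(1))M_*/M$.

\emph{Lower bounds.} We have $\langle f,K_1(x,\cdot)\rangle=\lambda f(x)$. The kernel $K_2$ is nonnegative, and its mean over one argument is $(1+\mu^2)^L/N$. Hence $\langle f,K_2(x,\cdot)\rangle$ is negligible. So are all off-diagonal entries of its Gram matrix, except with negligible probability. Together with (\ref{diag}), this gives $\mathbf K\succeq\mathbf K_2\succeq(1-o(1))e^{\tau/3}$. Up to negligible terms,
\begin{equation}
\langle f,\hat f\rangle=\lambda\,\mathbf y^{\mathsf T}(\mathbf K+\gamma)^{-1}\mathbf y\le(1+o(1))\,\lambda e^{-\tau/3}|\mathbf y|^2 .
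\end{equation}
The mean of the right side is $(1+o(1))M/M_*$. Since $\|f-\hat f\|^2\ge(1-\langle f,\hat f\rangle)^2$, Jensen's inequality completes (b).

For the Haar kernel, the same argument with $\lambda=0$ gives $\mathcal E\ge1-o(1)$. The bound $\mathbf K\succeq1-o(1)$ shows that the mean training error is at most $\gamma^2+o(1)$ as $\gamma\to0$. This proves (c).

\section{Bounds on the number of shots}\label{appD}

\emph{Proof of (a).} Let $(b,O)$ attain $\Phi(S_0)$, where $S_0=S/(4e^{5\tau})$, and let $h=f-b-\tr O\rho_x$. Then $\|h\|\le1$, and stationarity gives $O=S_0\int h\rho_x\,d\nu$. Set $\Delta=\mathcal N^{-1}(O)$, so that $\tr\Delta^2\le(1-\mu^2)^{-2L}\tr O^2$.

On each qubit, $\mathcal N^{-1}$ acts as $X\mapsto(X-\mu^2\sigma^zX\sigma^z)/(1-\mu^4)$, and conjugation by $\sigma^z$ preserves $u_l$. Thus $\Delta$ is a signed mixture of product states, with total absolute weight at most $S_0(1-\mu^2)^{-L}=O(S)$. By Cauchy--Schwarz, the weight on inadmissible states is $O(Se^{-cL})$. Theorem~\ref{wick} therefore applies by linearity to the readout
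\begin{equation}
w_z=b+N\langle z|V\Delta V^\dagger|z\rangle-\tr\Lambda_z\Delta,\qquad V=(R\mathcal D)^{n-1}.
\end{equation}
In $f_w(x)-b=\E_z[(w_z-b)Np_z(x)]$, the subtracted term cancels one pairing. The other pairing gives $\tr[\rho_x\mathcal N(\Delta)]=\tr O\rho_x$. The second moment factorizes over two independent strings, so
\begin{equation}
\E\|f_w-b-\tr O\rho_x\|^2=O(S^2e^{-c\ell}).
\end{equation}

Next put $\Delta_z=\Lambda_z^{1/2}\Delta\Lambda_z^{1/2}$ and $\rho_z=\Lambda_z^{1/2}\rho_x\Lambda_z^{1/2}$. Up to an error of mean $O(S^2e^{-c\ell})$ over $x$, the Wick rule gives
\begin{align}
\E\sum_zp_z(x)(w_z-b)^2&=\E_z\big[\tr\rho_z\,\tr\Delta_z^2+2\tr\rho_z\Delta_z^2\big]\le3\,\E_z\big[\tr\rho_z\,\tr\Delta_z^2\big]\nonumber\\
&=3\sum_{s,s',s''}|\Delta_{ss'}|^2(\rho_x)_{s''s''}\prod_l\big[1+\mu^2(s_ls_l'+s_ls_l''+s_l's_l'')\big]\le3e^{3\tau}\tr\Delta^2 .
\end{align}
For large $L$ this is at most $4e^{5\tau}\tr O^2$. Adding the squared bias and the variance divided by $S$ proves (a).

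\emph{Proof of (b).} Let $w(U,z)$ be an optimal readout for $U$. Let $P_x$ be the joint law of $(U,z)$ on input $x$, and let $\bar f(x)$ and $v_x$ be the mean and variance of $w$ under $P_x$. Put $\bar v=\int v_x\,d\nu$. Since $S\ge1$, the law of total variance gives
\begin{equation}\label{haarlow}
\mathcal R_S^{\rm Haar}\ge\|f-\bar f\|^2+\bar v/S .
\end{equation}
By Haar invariance we may absorb $R$ into $U$. Let $|g\rangle$ be a standard complex Gaussian vector. The total variation distance between $P_x$ and $P_{x'}$ is $\frac12\E_g|\langle g|\rho_x-\rho_{x'}|g\rangle|$. It is at most $1/2$, because the nonzero eigenvalues of $\rho_x-\rho_{x'}$ are $\pm a$ with $a\le1$, and the difference of two independent unit exponential variables has mean modulus one.

Integrating $(\bar f(x)-\bar f(x'))^2\le2(w-\bar f(x))^2+2(w-\bar f(x'))^2$ against $\min(P_x,P_{x'})$ gives $(\bar f(x)-\bar f(x'))^2\le4(v_x+v_{x'})$. So $\Var_\nu\bar f\le4\bar v$, and the variance of $w$ under $\int P_x\,d\nu$ is at most $5\bar v$.

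Write $\E_U\sum_zw(U,z)U^\dagger|z\rangle\langle z|U=b+O$ with $O$ traceless, so that $\bar f=b+\tr O\rho_x$. For any constant $\bar w$ we have $\tr O^2=\E_U\sum_z(w-\bar w)\langle z|UOU^\dagger|z\rangle$. Cauchy--Schwarz gives
\begin{equation}\label{cs}
(\tr O^2)^2\le5\bar v\ \E_U\sum_z\frac{\langle z|UOU^\dagger|z\rangle^2}{\langle z|U\bar\rho U^\dagger|z\rangle}=5\bar v\ \E_g\frac{X^2}Y,\qquad X=\langle g|O|g\rangle,\quad Y=\langle g|\bar\rho|g\rangle .
\end{equation}
If $\lambda_i\le1/q$ are the eigenvalues of $\bar\rho$, concavity of the logarithm gives $\E_ge^{-tY}=\prod_i(1+t\lambda_i)^{-1}\le(1+t/q)^{-q}$. Hence, for $p=(1+q)/2$, the moment $\E_gY^{-p}=\Gamma(p)^{-1}\int_0^\infty t^{p-1}\E_ge^{-tY}dt$ is bounded in terms of $q$.

Also $\E_gX^2=\tr O^2$, and Gaussian hypercontractivity gives $\|X\|_{p'}\le(p'-1)\|X\|_2$ for $p'\ge2$. H\"older's inequality therefore bounds $5\E_g[X^2/Y]$ by $C_q\tr O^2$. Now (\ref{cs}) gives $\tr O^2\le C_q\bar v$, and (\ref{haarlow}) proves (b).

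\emph{Proof of (c).} We use the standard averaging over Pauli operators \cite{Chen}. Keep the last $L-k$ qubits in a fixed product state with $u_l=0$, which ensures admissibility. The measurement then induces a POVM $\{E_z\}$ on the first $k$ qubits. For a nonidentity Pauli string $P$ on these qubits, draw the input uniformly from a product eigenbasis of $P$, and let $f$ be the eigenvalue. Taking $O$ proportional to $P$ tensored with the fixed state shows that $\Phi(S)\le2^k/(2^k+S)$.

Put $T_P=\sum_z(\tr E_zP)^2/(2^k\tr E_z)$. Since $\sum_{P\ne1}(\tr E_zP)^2\le(2^k-1)(\tr E_z)^2$, we have $\sum_{P\ne1}T_P\le2^k-1$. So some $P$ has $T_P\le1/(2^k+1)$.

For this $P$ and any readout, let $a=\langle f,f_w\rangle$, and let $\bar v$ be the mean single-shot variance. Cauchy--Schwarz gives $a^2\le T_P(\bar v+\Var_\nu f_w)$ and $a^2\le\Var_\nu f_w$. The error is therefore at least
\begin{equation}
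(1-a)^2+(\Var_\nu f_w-a^2)+\frac{\bar v}S\ge(1-a)^2+\frac{2^ka^2}S\ge\frac{2^k}{2^k+S}.
\end{equation}

\emph{Proof of (d).} Let $\lambda=(\tau/3L)^d$, and take $w_z=\lambda^{-1}N\int fp_z\,d\nu$. Regarding $K_U$ as an integral operator, we have $f_w=\lambda^{-1}K_Uf$. By (\ref{conc}) and Appendix~\ref{appC}, this equals $f$ up to a negligible error in mean square. Since $\bar\rho=1/N$, the mean single-shot variance is at most $N^{-1}\sum_zw_z^2=\lambda^{-2}\langle f,K_Uf\rangle$. The disorder average of the latter is $\lambda^{-1}+o(1)$, which proves the first bound.

For the second bound, the operator $F=\int f\rho_x\,d\nu=3^{-d}N^{-1}\sum_Bf_B\prod_{l\in B}\sigma_l^z$ has $\tr F^2=1/(3^dN)$. For any $(b,O)$, the number $a=\langle f,b+\tr O\rho_x\rangle=\tr OF$ thus satisfies $\tr O^2\ge3^dNa^2$. Hence
\begin{equation}
\Phi(S)\ge\min_a\Big\{(1-a)^2+\frac{3^dNa^2}S\Big\}=\Big(1+\frac S{3^dN}\Big)^{-1}.
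\end{equation}
Part (b) with $q=2$ completes the proof.

\end{document}
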